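\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Syzygies of tangent surfaces]{A note on the syzygies of tangent surfaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the tangent surface of a curve of genus $g$ embedded by a line bundle $L$ of degree at least $4g+3p+3$. We prove that it has property $N_p$ if $p\geq g-2$, and for every $p$ if $L$ is general. The coefficient $3$ of $p$ is the smallest one valid in all genera. The proof uses a resolution of the relevant Koszul sheaf on the symmetric product by differentials with double poles, together with generic vanishing on the Jacobian.
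\end{abstract}
\maketitle

\section{Introduction}

The tangent lines of a smooth projective curve sweep out a surface with cusps along the curve. For rational normal curves, the syzygies of this surface were found by Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFPRW}, who deduced a new proof of Green's conjecture for general curves; see \cite{EL2} for an exposition. This note concerns curves of arbitrary genus. We ask how positive the embedding must be for the first syzygies of the tangent surface to be linear.

Let $C$ be a smooth complex projective curve of genus $g$, with canonical bundle $K$, and let $L$ be a line bundle of degree $d\geq 2g+3$. Write $V=H^0(L)$ and $r=d-g$, and let
$$T\subset \PP(V)=\PP^r$$
be the union of the tangent lines to $C$. We denote by $K_{p,q}(T)$ the Koszul cohomology groups of the $\Sym V$-module $\bigoplus_k H^0(\cO_T(k))$. The surface has {\it property $N_p$} if it is linearly normal and
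$$K_{i,q}(T)=0 \quad\text{for } i\leq p,\ q\geq 2.$$
Thus $N_0$ says that hypersurfaces of every degree cut out complete linear series on $T$, and $N_1$ says in addition that the ideal of $T$ is generated by quadrics.

The closest earlier results are the following:
\begin{itemize}
\item[(i)] the curve $C$ itself has property $N_p$ when $d\geq 2g+p+1$, by Green's theorem \cite{G};
\item[(ii)] for $g=0$, the surface $T$ has property $N_p$ when $d\geq 2p+3$ \cite{AFPRW};
\item[(iii)] in any genus, $T$ has property $N_0$ when $d\geq 4g+3$, by a theorem of Park \cite{Pa}.
\end{itemize}
They leave open the analogue of Green's theorem for $T$ when $g$ and $p$ are both positive. We will show:

\begin{theorem}\label{main}
Let $C$ be any smooth curve of genus $g$, let $p\geq 0$, and assume that
\begin{equation}\label{bound}
d\geq 4g+3p+3.
\end{equation}
If $p\geq g-2$, then $T$ has property $N_p$ for every $L\in \Pic^d(C)$. If $p<g-2$, then $T$ has property $N_p$ for general $L\in\Pic^d(C)$, and for every $L$ as soon as $d\geq 5g+2p+1$.
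\end{theorem}

From (ii) and (iii) one might expect the bound $4g+2p+3$ instead. That bound is false. In genus $1$, the inequality \eqref{bound} is necessary as well as sufficient:

\begin{theorem}\label{ell}
Let $g=1$ and $d\geq 5$. Then $T$ has property $N_p$ if and only if $d\geq 3p+7$. When $d=3p+6$, we have
$$\dim K_{p,2}(T)=3(p+1).$$
\end{theorem}

For instance, the ideal of the tangent surface of an elliptic normal curve is generated by quadrics in degree $d\geq 10$, while six cubics are needed in degree $9$. The bound $10$ also appears in the work of Gross and Popescu \cite{GP} on abelian surfaces of type $(1,d)$.

Our results fall short of a complete answer in two respects. We do not know whether \eqref{bound} alone suffices for special line bundles in the range $1\leq p\leq g-3$. Also, we prove that \eqref{bound} is sharp only when $g=1$, or when $p=0$ and $C$ is hyperelliptic. For a fixed genus $g\geq 2$ and large $p$, a better bound may hold.

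Theorem \ref{main} is proved in Section \ref{two}. Sharpness is discussed in Section \ref{three}.

\section{The proof of Theorem \ref{main}}\label{two}

The argument has two parts:
\begin{itemize}
\item[(i)] we identify $K_{p,2}(T)$ with the first cohomology of a vector bundle on the symmetric product $C_{p+2}$, and we resolve this bundle using differentials with double poles;
\item[(ii)] we bound the cohomology of each term of the resolution by a Fourier--Mukai argument on the Jacobian.
\end{itemize}
The use of symmetric products to compute syzygies goes back to Voisin \cite{V} and Ein--Lazarsfeld \cite{EL1}.

\subsection{Geometry}

Let $M$ be the kernel of $V\otimes \cO\to \cO(1)$ on $\PP^r$, and write $M_C$ for its restriction to $C$. Let $\pi:\widetilde T\to C$ be the ruled surface associated with the bundle $P^1L$ of principal parts, and let $\mu:\widetilde T\to T$ be the natural map.

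Trivialize $L$ locally by an element of $V$, and pick a local coordinate $t$ on $C$. There are coordinates $(t,s)$ on $\widetilde T$ in which $v\in V$ pulls back to $v(t)+sv'(t)$. Since $d\geq 2g+3$, all divisors of degree $4$ impose independent conditions on $V$. Hence $\mu$ is bijective, and it is an immersion away from the section $\{s=0\}\cong C$. Near this section, put $x=t+s$. Then
$$v(t)+sv'(t)=v(x)-\tfrac12 s^2v''(x)+\tfrac13 s^3v'''(x)+\ldots$$
We may assume that $V$ contains $1$, $t$, and elements vanishing to orders exactly $2$ and $3$. The completed local ring of $T$ is therefore $\mathbb C[[x,s^2,s^3]]$. The conormal bundle of the section is $K$, so we obtain the exact sequence
\begin{equation}\label{cusp}
0\to \cO_T\to \mu_\star\cO_{\widetilde T}\to K\to 0,
\end{equation}
in which the last map is $f\mapsto (\partial_sf-\partial_tf)|_{s=0}$, in the coordinates $(t,s)$. This description is standard, see \cite{EL2}, \cite{Pa}.

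The restriction of $M$ to a line is $\cO^{\oplus (r-1)}\oplus\cO(-1)$. Consequently,
\begin{equation}\label{r1}
R^1\pi_\star\,\mu^\star\Lambda^jM(k)=0\quad\text{for } k\geq 0.
\end{equation}

\begin{lemma}\label{reduce}
The surface $T$ is linearly normal, and
$$K_{p,2}(T)=H^1(T,\Lambda^{p+1}M(1)).$$
If $p+2<r$, then $K_{p,q}(T)=0$ for all $q\geq 3$.
\end{lemma}

\begin{proof}
Let $k\geq 1$. By \eqref{cusp} and \eqref{r1}, the cohomology of $\cO_T(k)$ is that of the sheaf on $C$ whose sections are the polynomials
$$f_0+sf_1+\ldots+s^kf_k\quad\text{with } f_1=f_0'.$$
This sheaf has a filtration with quotients $L^k$ and $L^k\otimes K^i$ for $2\leq i\leq k$. These are all nonspecial. Thus $H^0(\cO_T(1))=V$ and $H^1(\cO_T(k))=0$.

The sequences
$$0\to \Lambda^{j+1}M\to \Lambda^{j+1}V\otimes\cO\to\Lambda^jM(1)\to 0$$
now give $K_{p,q}(T)=H^1(T,\Lambda^{p+1}M(q-1))$ for $q\geq 2$. When $q\geq 3$, they also show that this group injects into $H^2(T,\Lambda^{p+2}M(q-2))$. By \eqref{cusp} and \eqref{r1}, the latter is a quotient of
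$$H^1(C,\Lambda^{p+2}M_C\otimes L^{q-2}\otimes K)=H^0(C,\Lambda^{r-p-2}M_C\otimes L^{3-q})^\vee.$$
This vanishes, because $H^0(\Lambda^iM_C)=0$ for $i\geq 1$.
\end{proof}

We pass to the symmetric product $C_n$, where from now on
$$n=p+2.$$
For a line bundle $A$ on $C$, let $\mathsf S_A$ be the descent of $A^{\boxtimes n}$ to $C_n$. Let
$$\cZ\cong C\times C_{n-1}\subset C\times C_n$$
be the universal divisor, with projection $\sigma:\cZ\to C_n$. Write $\det\sigma_\star\cO_\cZ=\cO(-\delta)$, so that $2\delta$ is the class of the discriminant, and set $\mathsf N_A=\mathsf S_A(-\delta)$. Taking invariant and alternating parts in the K\"unneth formula gives
\begin{equation}\label{kun}
\begin{aligned}
H^i(C_n,\mathsf S_A)&=\Sym^{n-i}H^0(A)\otimes\Lambda^iH^1(A),\\
H^i(C_n,\mathsf N_A)&=\Lambda^{n-i}H^0(A)\otimes\Sym^iH^1(A).
\end{aligned}
\end{equation}

The relative differential of $\sigma$ is linear over $\cO_{C_n}$. We define
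$$\mathsf K=\ker\left(\mathrm d:\sigma_\star\cO_\cZ\to\sigma_\star\Omega_{\cZ/C_n}\right).$$
Locally, $\mathsf K$ is a module of quasi-invariants of the symmetric group. Its description by antiderivatives, used in the next proof, is a global version of the integral formulas of \cite{BM}.

Writing $\mathrm{pr}:C\times C_n\to C_n$ for the projection, we also introduce the vector bundles
$$\mathsf G=\mathrm{pr}_\star K(2\cZ),\qquad \mathsf T=\mathrm{pr}_\star\cO_\cZ(\cZ).$$

\begin{lemma}\label{pres}
The map $\mathrm d$ is surjective, and $\mathsf K=\cO\oplus\mathsf F^\vee$ for a vector bundle $\mathsf F$ of rank $n-1$ and determinant $\cO(3\delta)$. There are exact sequences of vector bundles
\begin{equation}\label{seq}
0\to\mathsf E\to\mathsf G\to\mathsf F\to 0,\qquad 0\to H^0(K)\otimes\cO\to\mathsf E\to\mathsf T\to 0.
\end{equation}
\end{lemma}

\begin{proof}
Differentiation along $C$ gives a map of vector bundles
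\begin{equation}\label{diff}
\mathrm{pr}_\star\cO_{2\cZ}\to \mathrm{pr}_\star (K|_\cZ).
\end{equation}
On the subbundle $\mathrm{pr}_\star\cO_\cZ(-\cZ)$, it is injective with cokernel $\sigma_\star\Omega_{\cZ/C_n}$, by the conormal sequence. So \eqref{diff} has the same kernel and cokernel as $\mathrm d$. Its fiber over a divisor is a direct sum of the maps
$$\mathbb C[t]/(t^{2m})\to\mathbb C[t]/(t^m),\qquad h\mapsto h',$$
one for each point of multiplicity $m\geq 1$. These are surjective. Therefore $\mathrm d$ is surjective, and $\mathsf K$ is locally free of rank $n$.

The trace splits off the constants, and we set $\mathsf F=(\mathsf K/\cO)^\vee$. The sheaf $\sigma_\star\Omega_{\cZ/C_n}$ is supported on the discriminant, with length one at its generic point. Hence $\det\mathsf K=\cO(-\delta-2\delta)$.

Dualizing \eqref{diff} by the residue pairing, we find
$$0\to\mathsf T\to \mathrm{pr}_\star\left(K(2\cZ)/K\right)\to\mathsf K^\vee\to 0.$$
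The subbundle $\mathsf F\subset\mathsf K^\vee$ consists of the classes of polar parts whose residues add up to zero. These polar parts form the bundle $\mathsf G/(H^0(K)\otimes\cO)$, and \eqref{seq} follows.
\end{proof}

\begin{lemma}\label{ident}
There is an isomorphism
$$K_{p,2}(T)\cong H^1\left(C_n,\mathsf F^\vee\otimes\mathsf N_L\right)=H^1\left(C_n,\Lambda^p\mathsf F\otimes\mathsf S_L(-4\delta)\right).$$
\end{lemma}

\begin{proof}
Put $j=p+1$, and let $M_2$ be the kernel of $V\otimes\cO_C\to P^1L$. Consider the bundles on $C$
$$\mathcal A=\pi_\star\mu^\star\Lambda^jM(1),\quad \mathcal A_0=\Lambda^jM_C\otimes L,\quad\mathcal A_1=\mathcal A_0\otimes K,\quad\mathcal B=\Lambda^{j-1}M_2\otimes L^2\otimes K^2.$$
By \eqref{cusp} and \eqref{r1}, the cohomology of $\Lambda^jM(1)$ on $T$ is the hypercohomology of a complex $[\mathcal A\to\mathcal A_1]$, whose differential is a first order operator.

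We make this explicit. A local section of $\mathcal A$ has the form $f+sf_1$, where $f$ and $f_1$ depend on $(x_0;x_1,\ldots,x_j)$ and are alternating global sections of $L^{\boxtimes j}$ in the last $j$ variables. Let a bar denote restriction to $x_1=x_0$. The section must be annihilated by contraction with $v\mapsto v(x_0)+sv'(x_0)$, which means that
$$\overline f=0,\qquad \overline{f_1}+\overline{\partial_1f}=0,\qquad\overline{\partial_1f_1}=0.$$
Its image in $\mathcal A_1$ is $\varphi=f_1-\partial_0f$. In terms of $f$ and $\varphi$, the equations become
$$\overline f=0,\qquad\overline\varphi=0,\qquad\overline{\partial_1\varphi}=-\overline{\partial_0\partial_1f}.$$
The first two say that $f$ and $\varphi$ are sections of $\mathcal A_0$ and $\mathcal A_1$. The map $\varphi\mapsto\overline{\partial_1\varphi}$ is the surjection $\mathcal A_1\to\mathcal B$ induced by
$$0\to M_2\to M_C\to L\otimes K\to 0.$$

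Next, we interpret the map $f\mapsto-\overline{\partial_0\partial_1f}$. The sheaf $\Omega_{\cZ/C_n}$ is the pullback of $K$ to the ramification divisor $C\times C_{n-2}\subset \cZ$. Under the projection $\cZ\to C$, the sheaves $\sigma^\star\mathsf N_L$ and $\sigma^\star\mathsf N_L\otimes\Omega_{\cZ/C_n}$ have direct images $\mathcal A_0$ and $\mathcal B$. Their higher direct images vanish by \eqref{kun}, as $L(-x)$ and $L(-2x)$ are nonspecial for all $x\in C$.

A local generator of $\mathsf N_L$ is an alternating section on $C^n$. It can be written as $(x_0-x_1)\rho$, with $\rho$ symmetric in $x_0$ and $x_1$. If $f=(x_0-x_1)\rho\, h$ for a function $h$ on $\cZ$, then
$$-\overline{\partial_0\partial_1f}=\overline\rho\cdot\overline{(\partial_0-\partial_1)h}.$$
The derivation $h\mapsto\overline{(\partial_0-\partial_1)h}$ kills symmetric functions and sends $x_0$ to $1$. It is therefore the relative differential $\mathrm d$.

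We conclude that $\mathcal A=\mathcal A_0\times_{\mathcal B}\mathcal A_1$. Since $\mathcal A_1\to\mathcal B$ is onto, the complex $[\mathcal A\to\mathcal A_1]$ is quasi-isomorphic to $[\mathcal A_0\to\mathcal B]$. The latter is the derived direct image on $C$ of
$$\mathrm d:\sigma^\star\mathsf N_L\to\sigma^\star\mathsf N_L\otimes\Omega_{\cZ/C_n}.$$
Pushing this complex forward to $C_n$ instead, and using Lemmas \ref{reduce} and \ref{pres}, we obtain
$$K_{p,2}(T)=H^1(C_n,\mathsf K\otimes\mathsf N_L).$$
Finally, $H^1(\mathsf N_L)=0$ by \eqref{kun}, and $\mathsf F^\vee=\Lambda^p\mathsf F(-3\delta)$.
\end{proof}

The exterior power in Lemma \ref{ident} has a left resolution, induced by \eqref{seq}:
\begin{equation}\label{res}
0\to\Sym^p\mathsf E\to\mathsf G\otimes\Sym^{p-1}\mathsf E\to\ldots\to\Lambda^p\mathsf G\to\Lambda^p\mathsf F\to 0.
\end{equation}

\subsection{Vanishing}

It remains to bound the cohomology of the terms of \eqref{res}. Let $(J,\Theta)$ be the Jacobian of $C$. We identify $\Pic^0(J)$ with $\Pic^0(C)$ by restriction. Given a morphism $f:Y\to J$ from a smooth projective variety, and a vector bundle $\mathcal V$ on $Y$, set
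$$V^i(\mathcal V)=\left\{\alpha\in\Pic^0(C): H^i(Y,\mathcal V\otimes f^\star\alpha)\neq 0\right\}.$$
On a symmetric product we always use the Abel--Jacobi map $u$, for which $u^\star\alpha=\mathsf S_\alpha$. The empty set is given dimension $-\infty$.

The following observation is basic to the theory of generic vanishing \cite{H}, \cite{PP}.

\begin{lemma}\label{fm}
Let $H$ be an ample line bundle on $J$. If $H^i(Y,\mathcal V\otimes f^\star H)\neq 0$, then there is an index $t\leq g+i$ such that
$$\dim V^t(\mathcal V)\geq g+i-t.$$
\end{lemma}

\begin{proof}
By Mukai's inversion theorem \cite{M}, the complex $H[-g]$ is the Fourier--Mukai transform of a vector bundle $W$ on $\Pic^0(J)$. Let $\mathcal R$ be the transform of $\mathbf Rf_\star\mathcal V$. Base change and the projection formula give
$$H^i(Y,\mathcal V\otimes f^\star H)=\mathbb H^{i+g}(\mathcal R\otimes W).$$
The $t$-th cohomology sheaf of $\mathcal R$ is supported in $V^t(\mathcal V)$. The claim now follows from the hypercohomology spectral sequence.
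\end{proof}

To apply the Lemma, we need two classical facts.

First, the locus of line bundles on $C$ with given values $h^0\geq 1$ and $h^1\geq 1$ satisfies Martens' estimate
\begin{equation}\label{martens}
\codim\geq h^0+h^1-1.
\end{equation}
Indeed, its tangent spaces annihilate the image of the Petri map, and this image has dimension at least $h^0+h^1-1$; see \cite[Chapter IV]{ACGH}.

In particular, consider $\mathsf S_A$ on $C_a$, with $\deg A\geq g-a$, and let $\alpha\in V^i(\mathsf S_A)$ for some $i\geq 1$. By \eqref{kun}, we have $h^1(A\otimes\alpha)\geq i$. We also have $h^0(A\otimes\alpha)\geq 1$, since otherwise $a=i\leq h^1(A\otimes\alpha)=g-1-\deg A<a$. Therefore
\begin{equation}\label{gv}
\codim V^i(\mathsf S_A)\geq\max\left\{i,\ 2i+\deg A-g\right\}\quad\text{for } i\geq 1.
\end{equation}

Second, let $f:C^N\to J$ be a translate of the map $(x_1,\ldots,x_N)\mapsto\sum w_ix_i$, with integer weights $w_i$. Then
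\begin{equation}\label{theta}
f^\star\Theta\cong (A_1\boxtimes\ldots\boxtimes A_N)\Big(-\sum_{i<j}w_iw_j\Delta_{ij}\Big),\qquad\deg A_i=w_i^2g+w_i\sum_{j\neq i}w_j.
\end{equation}
For the sum map on $C\times C$ this follows from Riemann's theorem. The general case follows from the theorem of the cube, and the degrees are read off on the coordinate curves. Pullback from a product of symmetric products to the corresponding power of $C$ is injective on line bundles, so \eqref{theta} can be used on symmetric products as well. For example, $u^\star\Theta=\mathsf N_{A}$ on $C_n$, with $\deg A=n+g-1$.

It is convenient to measure vanishing by two integers. For a vector bundle $\mathcal V$ on a symmetric product, let
\begin{itemize}
\item $\ell(\mathcal V)$ be the least $k\geq 0$ such that $V^i(\mathcal V)$ is empty for all $i>k$;
\item $\ell'(\mathcal V)$ be the least $k\geq 0$ such that $\codim V^i(\mathcal V)\geq i-k$ for all $i$.
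\end{itemize}
Clearly $\ell'\leq\ell$. Neither number changes upon twisting by $\mathsf S_\alpha$ with $\alpha\in \Pic^0(C)$. We may therefore write $\mathsf L_e$ for any of the line bundles $\mathsf S_B(-4\delta)$ with $\deg B=e$.

\begin{lemma}\label{line}
Let $N\geq 2$ and $e=4(N+g-1)+m$, with $m\geq 1-N$. On $C_N$, we have
$$\ell(\mathsf L_e)\leq\max\{0,-m-1\}.$$
\end{lemma}

\begin{proof}
By \eqref{theta}, we can write $\mathsf L_e=\mathsf N_B\otimes u^\star\Theta^3$, with $\chi(B)=N+m\geq 1$. For $1\leq t\leq N$, equation \eqref{kun} shows that $B\otimes\alpha$ is special whenever $\alpha\in V^t(\mathsf N_B)$. Hence, by \eqref{martens},
$$\codim V^t(\mathsf N_B)\geq N+m+1\geq t+m+1.$$
We conclude by Lemma \ref{fm}.
\end{proof}

The next Lemma accounts for the factors $\mathsf T$ in the resolution.

\begin{lemma}\label{tan}
Let $\mathcal V$ be a vector bundle on $C_n$, and let $o\in C$. Then
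$$\ell(\mathcal V\otimes\mathsf T)\leq\max\left\{\ell(\mathcal V),\ \ell(\mathcal V\otimes\mathsf S_{\cO(o)})+1\right\}.$$
The same inequality holds for $\ell'$.
\end{lemma}

\begin{proof}
Put $\mathcal W=\mathcal V\otimes\mathsf S_{\cO(o)}$, and let $\alpha\in V^i(\mathcal V\otimes\mathsf T)$. We use the sequence
$$0\to\cO\to\cO(\cZ)\to\cO_\cZ(\cZ)\to 0$$
on $C\times C_n$. It shows that either $\alpha\in V^i(\mathcal V)\cup V^{i+1}(\mathcal V)$, or
$$H^i\left(C\times C_n,\mathrm{pr}^\star(\mathcal V\otimes\mathsf S_\alpha)(\cZ)\right)\neq 0.$$
In the second case, consider the direct images on $C$. Either the $i$-th one is nonzero, or the $(i-1)$-st one has full support. Accordingly, either $\alpha(y-o)\in V^i(\mathcal W)$ for some $y\in C$, or $\alpha\in V^{i-1}(\mathcal W)$. We have shown that
$$V^i(\mathcal V\otimes\mathsf T)\subset V^i(\mathcal V)\cup V^{i+1}(\mathcal V)\cup V^{i-1}(\mathcal W)\cup\left(V^i(\mathcal W)+o-C\right).$$
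The last set has dimension at most $\dim V^i(\mathcal W)+1$. Both inequalities follow.
\end{proof}

We come to the main estimate. The coefficient $4$ of $\delta$ is the square of the order of the poles allowed in $\mathsf G$. For this reason, all the diagonals that occur can be absorbed into a single Theta divisor.

\begin{lemma}\label{key}
Let $a,k\geq 0$ with $a+k\leq p$. Set
$$m=e-4(n+g-1)+2a,$$
and assume that $m\geq a-k-1$. Then, on $C_n$,
\begin{itemize}
\item[(i)] $\ell(\Lambda^a\mathsf G\otimes\mathsf L_e)\leq k$, provided that $a\leq k$ or $m\geq g-n$;
\item[(ii)] $\ell'(\Lambda^a\mathsf G\otimes\mathsf L_e)\leq k$ in all cases.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal D\subset C_a\times C_n$ be the locus of pairs of divisors with a common point, and set
$$\mathsf Q=(\mathsf N_K\boxtimes\mathsf L_e)(2\mathcal D).$$
The bundles $K(2Z)$ are nonspecial for all $Z\in C_n$. By the relative version of \eqref{kun}, the derived direct image of $\mathsf Q$ on $C_n$ is $\Lambda^a\mathsf G\otimes\mathsf L_e$. It suffices to bound the cohomology of $\mathsf Q$.

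Assume first that $a\leq k$. On the fibers over $C_a$, the bundle $\mathsf Q$ has the form $\mathsf L_{e+2a}$. Since $m\geq a-k-1\geq 1-n$, Lemma \ref{line} shows that the cohomology of the fibers vanishes above degree $k-a$. The base has dimension $a$, so $H^i(\mathsf Q)=0$ for $i>k$. This proves (i) and (ii) in this case.

From now on let $a>k$, so that $m\geq 0$. Consider a translate $f:C_a\times C_n\to J$ of the map
$$(Y,Z)\mapsto Y-2Z.$$
By \eqref{theta}, we have
\begin{equation}\label{square}
\mathsf Q\cong(\mathsf S_A\boxtimes\mathsf S_B)\otimes f^\star\Theta,\qquad\deg A=g-1+2n-a,\qquad\deg B=m.
\end{equation}
Note that $\deg A\geq g+n+1$, and that $f^\star\alpha=\mathsf S_\alpha\boxtimes\mathsf S_{\alpha^{-2}}$. Thus $V^t(\mathsf S_A\boxtimes\mathsf S_B)$ is the union of the sets
$$\left\{\alpha\in V^{t_1}(\mathsf S_A):\ \alpha^{-2}\in V^{t_2}(\mathsf S_B)\right\},\qquad t_1+t_2=t,\quad t_2\leq n.$$

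Suppose that $m\geq g-n$. If $t_1\geq 1$, then \eqref{gv} applied to $A$ shows that this set has codimension at least $2t_1+n+1>t$. If $t_1=0$, then \eqref{gv} applied to $B$ shows that it has codimension at least $t$. By Lemma \ref{fm}, the bundle $\mathsf Q$ has no higher cohomology. This completes the proof of (i).

For (ii), we enlarge the second factor. Choose $N\geq\max\{n,g\}$, and a reduced effective divisor $D_0$ of degree $N-n$. Adding $D_0$ embeds $C_n$ in $C_N$ as the complete intersection of the divisors $x+C_{N-1}$, for $x\in D_0$. Extend $f$ to $C_a\times C_N$ by the formula $\widetilde f(Y,Z)=f(Y,Z-D_0)$. By \eqref{square}, the Koszul complex resolves $\mathsf Q$ by the line bundles
$$\mathsf Q_D=(\mathsf S_A\boxtimes\mathsf S_{B(-D)})\otimes\widetilde f^\star\Theta,\qquad 0\leq D\leq D_0,$$
with $\mathsf Q_D$ in homological degree $j=\deg D$. Write
$$U^i_D=\left\{\beta\in\Pic^0(C): H^i\left(\mathsf Q_D\otimes(\cO\boxtimes\mathsf S_\beta)\right)\neq 0\right\}.$$
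Then
\begin{equation}\label{union}
V^i(\Lambda^a\mathsf G\otimes\mathsf L_e)\subset\bigcup_D U_D^{\,i+\deg D}.
\end{equation}

If $j>m$, we apply Lemma \ref{line} to the fibers over $C_a$. This is allowed, since $m-j\geq n-N$. We find that $U_D^i$ is empty for $i>a+j-m-1$, and in particular for $i>k+j$.

If $j\leq m$, we claim that $\codim U_D^i\geq i$. In this case $\deg B(-D)\geq 0\geq g-N$, so \eqref{gv} applies to both factors. The source of the map
$$V^{t_1}(\mathsf S_A)\times V^{t_2}(\mathsf S_{B(-D)})\to\Pic^0(C),\qquad(\alpha,\gamma)\mapsto\alpha^2\otimes\gamma,$$
therefore has dimension at most $2g-t_1-t_2$. Let $\beta\in U^i_D$. By Lemma \ref{fm}, there are $t_1$ and $t_2$ for which the fiber over $\beta$ has dimension at least $g+i-t_1-t_2\geq 0$. Such $\beta$ form a set of dimension at most $g-i$, as claimed.

Substituting the two estimates in \eqref{union}, we obtain $\codim V^i(\Lambda^a\mathsf G\otimes\mathsf L_e)\geq i$ for $i>k$. This proves (ii).
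\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality $d\geq 5g+2p+1$ follows from \eqref{bound} when $p\geq g-2$. Both inequalities persist when $p$ is lowered, and \eqref{bound} implies $p+2<r$. By Lemma \ref{reduce}, it is enough to show that $K_{p,2}(T)=0$. By Lemma \ref{ident}, this reduces to the following statements:
$$\ell'(\Lambda^p\mathsf F\otimes\mathsf L_d)=0,\qquad\text{and}\qquad\ell(\Lambda^p\mathsf F\otimes\mathsf L_d)=0\ \text{ if } d\geq 5g+2p+1.$$

In view of \eqref{res}, it suffices to prove that the invariant in question is at most $b$ for the bundles
$$\Lambda^a\mathsf G\otimes\Sym^b\mathsf E\otimes\mathsf L_d,\qquad a+b=p.$$
By \eqref{seq}, the bundle $\Sym^b\mathsf E$ has a filtration whose quotients are direct summands of tensor powers $\mathsf T^{\otimes c}$, with $c\leq b$. Applying Lemma \ref{tan} repeatedly, we are left to show that the invariant of
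$$\Lambda^a\mathsf G\otimes\mathsf L_{d+c}$$
is at most $k=b-c$, for each $0\leq c\leq b$.

We use Lemma \ref{key} with $e=d+c$. Since $n=p+2$ and $c=p-a-k$, we compute
$$m=(d-4g-3p-3)+a-k-1.$$
Thus \eqref{bound} is exactly the hypothesis $m\geq a-k-1$, and part (ii) of the Lemma gives the first statement. If moreover $d\geq 5g+2p+1$ and $a>k$, then $m\geq g-p-2=g-n$. Hence part (i) gives the second statement.
\end{proof}

\begin{remark}
When $p=0$, only the case $a=k=0$ of Lemma \ref{key} occurs. The argument then applies to every $L$ of degree at least $4g+3$, recovering Park's theorem. In particular, for $g\leq 3$ the inequality \eqref{bound} implies $N_p$ for all $p$ and all $L$.
\end{remark}

\section{Sharpness}\label{three}

\subsection{Genus one}

We now prove Theorem \ref{ell}. When $g=1$, the Abel--Jacobi map $u:C_n\to C$ is a projective bundle. Let
$$\PP=|\xi|\cong\PP^{n-1}$$
be its fiber over the origin. We reduce the computation to $\PP$ by pulling back along multiplication by $n$, the device used in \cite{Po} and \cite{O} to split the Verlinde bundles.

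\begin{lemma}\label{split}
For $g=1$, we have
$$\dim K_{p,2}(T)=\frac dn\cdot h^1\left(\PP,\mathsf F^\vee(d-n)\right).$$
\end{lemma}

\begin{proof}
Translation of divisors gives a map $C\times\PP\to C_n$, which is the base change of $[n]:C\to C$. The bundle $\mathsf F$ is equivariant for translations, so its pullback to $C\times \PP$ comes from $\PP$. The pullback of $\mathsf N_L$ is $A\boxtimes\cO(d-n)$, with $\deg A=nd$. Therefore
$$[n]^\star R^iu_\star(\mathsf F^\vee\otimes\mathsf N_L)\cong H^i(\PP,\mathsf F^\vee(d-n))\otimes A.$$
These direct images are thus semistable of slope $d/n>0$, and they have no first cohomology. The result follows from Lemma \ref{ident}, the Leray spectral sequence and Riemann--Roch.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ell}]
On $C\times\PP$ we have $\cO(\cZ)=\xi\boxtimes\cO(1)$. Hence
$$\mathsf G|_\PP=\cO(2)^{\oplus 2n},$$
and $\mathsf T|_\PP$ is an extension of $H^1(\cO_C)\otimes\cO$ by the tangent bundle
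$$T_\PP=(H^0(\xi)\otimes\cO(1))/\cO.$$
Differentiation of meromorphic functions lifts the inclusion $T_\PP\subset\mathsf T|_\PP$ to $\mathsf E|_\PP$. We obtain
\begin{equation}\label{e}
0\to T_\PP\to\mathsf E|_\PP\to\cO^{\oplus 2}\to 0.
\end{equation}
For the rest of the proof, all bundles are restricted to $\PP$. There $\delta$ has degree $n$, so that $\mathsf F^\vee=\Lambda^p\mathsf F(-3n)$. By Serre duality,
$$H^1(\mathsf F^\vee(2n))^\vee=H^p(\Lambda^p\mathsf F^\vee).$$

We compute this group from the dual of \eqref{res}. For $a\geq 1$, the term $\Lambda^a\mathsf G^\vee\otimes\Sym^{p-a}\mathsf E^\vee$ has a filtration with quotients $\Sym^c\Omega_\PP(-2a)$. By the Euler sequence, these have no cohomology in degrees less than $n-1=p+1$. Using \eqref{e}, we conclude that
$$H^p(\Lambda^p\mathsf F^\vee)=H^0(\Sym^p\mathsf E^\vee)=\Sym^p\mathbb C^2.$$
Thus
\begin{equation}\label{top}
h^1(\mathsf F^\vee(2n))=p+1.
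\end{equation}
For $d=3n=3p+6$, Lemma \ref{split} gives $\dim K_{p,2}(T)=3(p+1)$.

Next, we show that $H^1(\mathsf F^\vee(t))\neq 0$ for all $2\leq t\leq 2n$. The bundles $\mathsf G^\vee$ and $\mathsf E^\vee$ are $2$-regular. The sequence
$$0\to\mathsf F^\vee\to\mathsf G^\vee\to\mathsf E^\vee\to 0$$
therefore gives $H^i(\mathsf F^\vee(t+1-i))=0$ for $i\geq 2$. If $H^1(\mathsf F^\vee(t))$ vanished as well, then $\mathsf F^\vee$ would be $(t+1)$-regular, contradicting \eqref{top}. By Lemma \ref{split},
$$K_{p,2}(T)\neq 0\quad\text{whenever}\quad p+4\leq d\leq 3p+6.$$

Finally, assume that $5\leq d\leq 3p+6$, and let $i\geq 0$ be minimal with $d\leq 3i+6$. Then $i\leq p$ and $i+4\leq d$. Hence $K_{i,2}(T)\neq 0$, and $N_p$ fails. For $d\geq 3p+7$, property $N_p$ holds by Theorem \ref{main}.
\end{proof}

\subsection{Hyperelliptic curves}

Theorem \ref{ell} shows that the coefficient of $p$ in \eqref{bound} cannot be lowered. To finish, we check that the constant term cannot be lowered in any genus $g\geq 2$.

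Let $C$ be hyperelliptic, and assume that $2g+3\leq d\leq 4g+2$. By Lemma \ref{ident},
$$K_{0,2}(T)=H^1(C_2,\mathsf L),\qquad\mathsf L=\mathsf S_L(-4\delta).$$
Let $\Gamma\cong\PP^1$ be the curve in $C_2$ given by the hyperelliptic pencil. Since $\delta\cdot\Gamma=g+1$, we have
$$\deg\mathsf L|_\Gamma=d-4g-4\leq -2.$$
The line bundle $K_{C_2}\otimes\mathsf L^{-1}(\Gamma)$ has degree $2g+2-d<0$ on the curves $x+C$, which cover $C_2$. It has no sections, so $H^2(\mathsf L(-\Gamma))=0$. Therefore $H^1(\mathsf L)$ surjects onto $H^1(\mathsf L|_\Gamma)\neq 0$, and $T$ does not have property $N_0$.

\end{document}
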